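\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\newcommand{\bK}{\mathbf K}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Conics and other curves of fixed degree on smooth surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $e\ge2$ and $d\gg e$, a smooth surface of degree~$d$ in
$\PP^3$ over any algebraically closed field contains at most $d^3(ed-3)$
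irreducible curves of degree~$e$; in particular, it has at most $d^3(2d-3)$
irreducible conics. Equality holds if and only if $ed-1$ is a power of the
characteristic and the surface is the Fermat surface. We also describe the
surfaces that come close to the bound.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic
$p\ge0$, and a \emph{curve} is reduced and irreducible. We fix an integer
$e\ge2$; all implied constants may depend on it.

\subsection{Principal results}
For a smooth surface $X\subset\PP^3$ of degree~$d$, let $\Fn_e(X)$ be the set
of curves of degree~$e$ on~$X$. The problem is to find the largest possible
size of this set.

Its prototype, the counting of lines, is classical. Over~$\mathbb C$, a smooth
quartic has at most $64$ lines \cite{Segre}; in higher degrees the Fermat
surface has $3d^2$ lines, and Bauer and Rams \cite{BR} give the upper bound
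$11d^2-30d+18$. If all ground fields are allowed, there is a sharp answer, due
to Page, Ryan, and Smith \cite{PRS}: the number of lines is at most
$d^2(d^2-3d+3)$, and this value is attained by the \emph{Hermitian surfaces}
\[
Y_q\colon\quad u_0^{q+1}+u_1^{q+1}+u_2^{q+1}+u_3^{q+1}=0,
\qquad\text{$q$ a power of~$p$}.
\]

Much less is known about curves other than lines. The sharp bounds for conics
and smooth rational curves that we are aware of concern $K3$-surfaces and
their quotients. Degtyarev \cite{Deg} proved that a smooth complex quartic has
at most $800$ conics, with a unique extremal surface, and he leaves positive
characteristic among the open questions. For $K3$-surfaces of large degree,
see \cite{DR,Miyaoka,RS}. The flecnode method of Guth and Zahl \cite{GZ}
applies to surfaces of any degree, but it has unspecified constants and
requires $p=0$ or $p$ large compared to~$d$.

Our main theorem gives, for each~$e$, the exact maximum and the extremal
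surface in infinitely many degrees~$d$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
There is a constant $d_0=d_0(e)$, independent of the ground field, such that
\[
|\Fn_e(X)|\le d^3(ed-3)
\]
for each smooth surface $X\subset\PP^3$ of degree $d\ge d_0$. Equality holds
if and only if $ed-1$ is a power of~$p$ and $X$ is projectively equivalent to
the Fermat surface
\[
x_0^d+x_1^d+x_2^d+x_3^d=0.
\]
\end{theorem}

Thus, for each large odd prime power~$q$, the maximal number of irreducible
conics on a smooth surface of degree $d=\frac12(q+1)$ is $d^3(2d-3)$, and only
one surface has that many. For any~$e$, there are infinitely many $d$ with
$ed-1$ prime, by Dirichlet's theorem.

The extremal curves are the images of the lines of~$Y_q$ under the covering
$x_i=u_i^e$. We deduce Theorem~\ref{th.main} from the fact that every surface
with nearly as many curves has a covering of this kind.

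\begin{theorem}[see \S\ref{proof.stable}]\label{th.stable}
There are constants $\epsilon>0$ and $d_1$, depending on~$e$ only, with the
following property. Let $X\subset\PP^3$ be a smooth surface of degree
$d\ge d_1$ with $|\Fn_e(X)|\ge(e-\epsilon)d^4$. Then\textup:
\begin{enumerate}
\item $p>0$ and $q:=ed-1$ is a power of~$p$\textup;
\item there is a morphism $\pi\colon\PP^3\to\PP^3$, given by forms of
degree~$e$, whose pull-back of~$X$ is the Hermitian surface~$Y_q$\textup;
\item $\pi$ is the quotient by a subgroup $G\subset\PGL(4,k)$ of order~$e^3$,
and each curve of degree~$e$ on~$X$ is the image of a line on~$Y_q$.
\end{enumerate}
If $e=2$ or $e$ is odd, then $X$ is projectively equivalent to the Fermat
surface.
\end{theorem}

\subsection{Further observations}
The constants $d_0$, $d_1$, $\epsilon$ come from a compactness argument, and
we do not compute them. A slightly weaker bound is explicit.

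\begin{addendum}[see \S\ref{s.identity}]\label{ad.explicit}
One has $|\Fn_e(X)|\le ed^4+O(d^3)$. For conics and $d\ge10$,
\[
|\Fn_2(X)|\le\frac{d^2(2d-5)(d^2-3d+3)}{d-4}=2d^4-3d^3+O(d^2).
\]
\end{addendum}

\begin{remark}
Theorem~\ref{th.main} concerns the maximum over all ground fields, as does
\cite{PRS}. If $ed-1$ is not a power of~$p$, in particular over~$\mathbb C$,
Theorem~\ref{th.stable} lowers the bound to $(e-\epsilon)d^4$, but we do not
determine the maximum in that case.
\end{remark}

\subsection{Idea of the proof}
The Hodge index theorem turns the curves into a spherical code. A cubic test
polynomial, in the style of Delsarte, Goethals, and Seidel \cite{DGS}, gives
Addendum~\ref{ad.explicit}. Near this bound, it also shows that two curves
that meet usually meet only once.

The main step is to recover the Hermitian surface from this numerical
information. Following Salmon and \cite{GZ}, we look at curves having high
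contact with~$X$. They sweep out a surface~$S$ of bounded degree osculating
$X$ at its generic point. As for the non-classical curves of \cite{SV}, the
coefficients of~$S$ are high powers of Frobenius. The ``one point'' property
makes $S$ a birational image of a plane, with our curves as lines. We show
that these planes fit together into one projective space, in which $X$ becomes
Hermitian. To keep track of objects of bounded degree as $d\to\infty$, we use
ultraproducts.

\subsection{Contents of the paper}
The numerical bounds are proved in \S\ref{S.lattice}, and \S\ref{S.aux}
collects three auxiliary lemmas. We construct the osculating surface in
\S\ref{S.osc} and the covering~$\pi$ in \S\ref{S.pi}. The proofs of the two
theorems are completed in \S\ref{S.proofs}.

\section{Bounds from the N\'eron--Severi lattice}\label{S.lattice}

In this section we bound the number of curves and record what happens when the
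bound is almost attained.

\subsection{The basic identity}\label{s.identity}
Let $H$ be the class of a plane section. The form
$\langle v,w\rangle:=-v\cdot w$ is positive definite on
$H^\perp\subset\NS(X)\otimes\mathbb R$, and by \cite{Igusa} this space has
dimension at most
\[
b:=b_2(X)-1=(d-1)(d^2-3d+3).
\]
Put $\mu:=e^2/d$ and, for $C\in\Fn_e(X)$, let $v_C:=C-(e/d)H\in H^\perp$. Then
$C\cdot C'=\mu-\langle v_C,v_{C'}\rangle$. By adjunction,
$-ed\le C^2=-ed+O(1)$.

For a finite set $\CC\subset\Fn_e(X)$ of size~$N$, put
\[
M_j:=\sum_{C,C'\in\CC}\langle v_C,v_{C'}\rangle^j
=\Bigl\|\sum_{C\in\CC}v_C^{\otimes j}\Bigr\|^2\ge0,\qquad
T:=\sum_{C\in\CC}\|v_C\|^2.
\]
The Gram matrix has rank at most~$b$, so that $M_2\ge T^2\!/b$. Consider the
polynomial $P(t):=t(t-1)(t-2)$, which is non-negative at all integers $t\ge0$.
We have
\[
P(\mu-s)=P(\mu)-\alpha s-\beta s^2-s^3,\qquad
\alpha:=2-6\mu+3\mu^2,\quad\beta:=3-3\mu.
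\]
Summation over all ordered pairs gives
\begin{multline}\label{eq.identity}
\sum_{C\ne C'}P(C\cdot C')+\alpha M_1+\beta\Bigl(M_2-\frac{T^2}b\Bigr)+M_3\\
=-\sum_CP(C^2)-\Bigl(\frac{\beta T^2}b-N^2P(\mu)\Bigr).
\end{multline}
If $\mu\le2/5$, each term on the left is non-negative. The right hand side is
\begin{equation}\label{eq.rhs}
Ne^3d^3\bigl(1+O(d^{-1})\bigr)-N^2e^2d^{-1}\bigl(1+O(d^{-1})\bigr).
\end{equation}

\begin{proof}[Proof of Addendum~\ref{ad.explicit}]
The first assertion, which is meant for large~$d$, follows from
\eqref{eq.identity} and~\eqref{eq.rhs}. For conics, $\mu=4/d\le2/5$,
$C^2=6-2d$, and $\|v_C\|^2=2(d-1)(d-2)/d$. The right hand side
of~\eqref{eq.identity} then equals
\[
4(d-2)(d-3)N\Bigl(2d-5-\frac{(d-4)N}{d^2(d^2-3d+3)}\Bigr).\qedhere
\]
\end{proof}

\subsection{Extremal sequences}
A sequence of smooth surfaces, each over its own field, is called
\emph{extremal} if $d\to\infty$ and $|\Fn_e(X)|/d^4\to e$.

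\begin{lemma}\label{lem.extremal}
In an extremal sequence, the curves of degree~$e$ have these
properties\textup:
\begin{enumerate}
\item only $O(d)$ of them pass through any given point\textup;
\item only $o(d^4)$ of them meet a given curve $A\subset X$ of degree
$O(1)$\textup;
\item for each $c>0$ there is $c'>0$ such that any set $\CD$ of at least
$cd^4$ curves contains at least $c'd^7$ pairs with $C\cdot C'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ curves have a common point, the square of their sum is at least
$m(m-1)-med$ and at most $m^2\mu$. This proves~(1).

For $\CC=\Fn_e(X)$, expression~\eqref{eq.rhs} is $o(d^7)$. Hence,
\[
M_1=o(d^7),\qquad M_2=N^2\mu+o(d^7).
\]
The projection $v_A$ of~$A$ to $H^\perp$ has $\|v_A\|^2=O(d)$ by adjunction.
Therefore,
\[
\sum_CC\cdot A\le O(d^3)+M_1^{1/2}\|v_A\|=o(d^4).
\]
The only possible negative term is $A^2=O(d)$, and (2) follows.

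The sums of $C\cdot C'$ and $(C\cdot C')^2$ over all ordered pairs are
$N^2\mu-M_1$ and $N^2\mu^2-2\mu M_1+M_2$, respectively. The diagonal
contributes $O(d^6)$. Thus,
\begin{equation}\label{eq.simple}
\sum_{C\ne C'}(C\cdot C')(C\cdot C'-1)=o(d^7).
\end{equation}
Now apply the inequality $M_2\ge T^2\!/b$ to~$\CD$. Since
$\langle v_C,v_{C'}\rangle^2\le(C\cdot C')^2+\mu^2$ for $C\ne C'$, the sum of
$(C\cdot C')^2$ over the pairs of distinct curves in~$\CD$ is at least a
positive multiple of~$d^7$. By~\eqref{eq.simple}, the pairs with
$C\cdot C'\ge2$ contribute only $o(d^7)$ to it. This proves~(3).
\end{proof}

\section{Three lemmas}\label{S.aux}

\subsection{Hermitian surfaces}
We write $u^{(q)}:=(u_0^q,\dots,u_3^q)$. By Lang's theorem \cite{Lang}, each
surface
\[
h(u):=\sum a_{ij}u_iu_j^q=0,\qquad\det(a_{ij})\ne0,
\]
is projectively equivalent to~$Y_q$; we call it Hermitian as well. It is
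smooth and, with $n:=q+1$, it contains exactly $n^2(n^2-3n+3)$ lines, see
\cite{PRS}.

\begin{lemma}\label{lem.lines}
Any curve of degree less than~$q$ on~$Y_q$ is a line.
\end{lemma}

\begin{proof}
The tangent plane at $u\in Y_q$ is given by $\sum y_iu_i^q=0$. On~$Y_q$ this
linear form equals $-\sum y_i(y_i-u_i)^q$, so it vanishes to order at
least~$q$ at~$u$. Hence, the curve lies in the tangent plane at each of its
points. These planes are pairwise distinct.
\end{proof}

\subsection{Correspondences preserving lines}
The next lemma is a form of the fundamental theorem of projective geometry.

\begin{lemma}\label{lem.collineation}
Let $\Gamma\subset\PP^3\times\PP^3$ be an irreducible threefold dominating
both factors. Assume that, for a generic line $L$ in the first factor, some
curve in~$\Gamma$ dominating~$L$ projects into a line in the second factor.
Then $\Gamma$ is the set of pairs $(u,Au^{(p^a)})$ for some $A\in\PGL(4)$ and
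$a\in\mathbb Z$. \textup(In characteristic~$0$, the exponent $p^a$ is
omitted.\textup)
\end{lemma}

\begin{proof}
Shrink $\Gamma$ so that both projections are quasi-finite. By Bertini's
theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, the preimage in~$\Gamma$ of a
generic line or plane is irreducible. Hence, a generic plane $\Lambda$
corresponds to an irreducible surface~$\Lambda'$ with a two-parameter family
of lines, that is, to a plane. The assignment $\Lambda\mapsto\Lambda'$ is
generically finite, so $\Lambda'$ is also generic.

If a generic point~$u$ corresponded to two distinct points, then the
two-parameter family of planes~$\Lambda'$ with $\Lambda\ni u$ would pass
through both, which is impossible. Thus, the first projection is generically
injective. After composing the second one with a power of Frobenius, $\Gamma$
becomes the graph of a dominant rational map~$\psi$.

The preimage of a generic plane under~$\psi$ is irreducible and contains a
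plane. Hence, all members of the linear system defining~$\psi$ are $m$-th
powers of linear forms, for some~$m$. The polynomial $t^m+1$ is an $m$-th
power only if $m=1$ or $m$ is a power of~$p$, and the statement follows.
\end{proof}

\subsection{Functions with few poles}
Let $x_1,x_2,x_3$ be affine coordinates in~$\PP^3$.

\begin{lemma}\label{lem.Noether}
For each $c\in\mathbb N$ there is $M$ with the following property. If $X$ is a
smooth surface of degree~$d$ and $g\in k(X)$ has polar divisor $D$ with
$D\cdot H\le cd$, then $x_1,x_2,x_3,g$ satisfy a non-zero polynomial equation
of degree at most~$M$.
\end{lemma}

\begin{proof}
By M.~Noether's theorem \cite[Theorem 2.1]{Hartshorne}, a line bundle of
degree at most $md$ on a smooth plane curve of degree~$d$ has
$h^0\le\binom{m+2}2$. Restrict the bundles $M(D+H)-jH$, $j\ge0$, to a smooth
plane section. Only $O(M)$ of the restrictions have non-negative degree, and
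each has $h^0=O(M^2)$. Hence, $h^0(X,M(D+H))=O(M^3)$, with a constant
depending on~$c$ only. This space contains the $\binom{M+4}4$ monomials of
degree at most~$M$ in $x_1,x_2,x_3,g$.
\end{proof}

\section{The osculating surface}\label{S.osc}

In this section and the next, we fix an extremal sequence of surfaces
$X_i=\{f_i=0\}$ over fields~$k_i$. The index is usually suppressed. We choose
affine coordinates so that $\partial f/\partial x_3$ does not vanish
identically on~$X$.

\subsection{A typical curve}\label{s.typical}
Fix a non-principal ultrafilter on the indices. From now on, $O(\cdot)$,
$o(\cdot)$, and ``almost all~$i$'' refer to it. A subset of
$I:=\bigsqcup_i\Fn_e(X_i)$ is \emph{negligible} if it has $o(d^4)$ curves
on~$X_i$. Choose an ultrafilter on~$I$ containing the complement of each
negligible set, and use ``almost all curves'' in the sense of this
ultrafilter. The essential point is that
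\emph{a property of almost all curves is shared by at least $cd^4$ curves
on~$X_i$, for some $c>0$ and almost all~$i$}.

Consider the algebraically closed fields
\[
\bk\subset\bk'\subset\Omega,
\]
where $\bk$ is the ultraproduct of the fields $k_i$ over the indices, and
$\bk'$ and $\Omega$ are the ultraproducts over~$I$ of the fields $k_i$ and
$\overline{k_i(C)}$, respectively. A variety or a map over~$\bk$ is the same
as a sequence of such objects defined by boundedly many equations of bounded
degree. We use this dictionary and {\L}o\'s's theorem freely.

The curves indexed by~$I$ define one curve $C\subset\PP^3$ of degree~$e$
over~$\bk'$. Their generic points define a point $x\in C(\Omega)$, generic
on~$C$ over~$\bk'$. Let $\bK$ be the field of sequences of rational functions
on~$X$ that are ratios of polynomials of degree $O(d)$. Such a polynomial, if
non-zero on~$X$, vanishes on only $O(d^2)$ curves. Therefore, restriction to
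the curves embeds $\bK$ in~$\Omega$. In particular, the coordinates of~$x$ lie
in~$\bK$ and are algebraically independent over~$\bk$.

Curves and surfaces are identified with their Hilbert points. We write
$\td(a/b)$ for the transcendence degree of $\bk(a,b)$ over $\bk(b)$, and
$\acl(a)$ for the algebraic closure of $\bk(a)$. The \emph{locus} of a tuple
over a field is the smallest variety over that field containing it; tuples
with the same locus are \emph{conjugate}. Further generic points are taken in
a large extension of~$\Omega$.

\subsection{The contact equations}
Near~$x$, the curve $C$ is cut out by two polynomials over $\bk(C)$ with an
invertible Jacobian minor~$J$. Let $z$ consist of affine coordinates of the
Hilbert point of~$C$, the coefficients of these polynomials, and $1/J(x)$. Let
$U$ be the locus of $(x,z)$ over~$\bk$. After adjoining one more inverse
to~$z$, we may regard $U$ as a variety of pairs consisting of a curve and a
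smooth point on it. Almost every curve~$C$, less $O(1)$ points, is then
identified with a curve $U_C\subset U$.

At each point of~$U$, one of the three coordinates gives a local parameter~$t$
on the curve. Solving the two equations recursively, we expand the other
coordinates in~$t$; the coefficient of~$t^j$ is a polynomial of degree $O(j)$
in $(x,z)$. Hence, the restriction of~$f$ to the curve is
$\sum_ja_jt^j$, where $a_j$ has bidegree $(d+O(j),O(j))$ in $(x,z)$. Since
$\Fn_e(X)$ is finite, each $U_C$ is an irreducible component of the set
\begin{equation}\label{eq.contact}
a_0=a_1=\dots=a_{ed}=0.
\end{equation}

Let $Z$ be the locus of $(x,z)$ over~$\bK$. It parametrizes curves through~$x$,
smooth at~$x$. Each $a_j$ with $j$ fixed vanishes on~$Z$. Clearing
denominators in the equations of~$Z$ and adding $f=0$, we get a system $\CE$
of $O(1)$ equations on~$U$ of bidegree $(O(d),O(1))$. It holds on~$U_C$ for
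almost all curves, and its fibre over the generic point of~$X$ is~$Z$.

\begin{lemma}\label{lem.Bezout}
One has $\td(C)\ge4$ and $\dim Z\ge1$. Assume that $\dim Z=1$ and that
$r=r_i$ is such that, on each geometric component of~$Z$, some $a_j$ with
$j\le r$ is not identically zero. Then $r\ge cd$ for some $c>0$.
\end{lemma}

\begin{proof}
Take the closure of~$U$ in the product of projective spaces with coordinates
$x$ and~$z$, and let $H$ and $\Sigma$ be the two hyperplane classes. Cutting
successively by the equations~\eqref{eq.contact}, we see that an irreducible
subvariety $V$ of dimension~$s$ contains at most
\begin{equation}\label{eq.count}
O(1)\cdot H\,(dH+d\Sigma)^{s-1}\,V
\end{equation}
curves~$U_C$. For $V=U$, of dimension $\td(C)+1$, this is $O(d^{\td(C)})$.
Hence, $\td(C)\ge4$.

Similarly, since $H^4=0$, cutting $U$ by the equations~$\CE$ shows that the
components $V$ of their zero set satisfy
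\[
\sum_VH^a\,\Sigma^{\dim V-a}\,V=O(d^{3-a}),\qquad 0\le a\le3.
\]
A component that does not dominate~$X$ contains at most one curve $U_C$, and
if it does contain one, it contributes to the sum with $a=1$. These components
account for $O(d^2)$ curves. The other components have dimension at most
$s:=\dim Z+2$, and by~\eqref{eq.count} they contain $O(d^{s+1})$ curves.
Hence, $s\ge3$.

For the last assertion, assume that $r\le ed$ and make the first cut by the
equation~$a_j$ provided. The number of curves is then bounded by a constant
times the sum of $H(dH+r\Sigma)(dH+d\Sigma)V$, which is $O(rd^3)$.
\end{proof}

The following lemma is one of the places where smoothness matters.

\begin{lemma}\label{lem.Gauss}
The tangent plane $T_xX$ is not algebraic over $\bk(x,C)$.
\end{lemma}

\begin{proof}
Otherwise, on almost every curve, the coordinates of the tangent plane would
satisfy equations of bounded degree whose coefficients are functions of
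bounded degree. The Gauss map of~$X$ would then have bounded degree on the
curve. However, the partial derivatives of the form defining~$X$ have no common
zeros on~$X$, so this degree is $e(d-1)$.
\end{proof}

\subsection{Construction of the surface}
Let $D^{(l)}$, $l=(l_1,l_2)$, be the Hasse derivatives on $k(X)$ with respect
to $x_1,x_2$. They define the Taylor homomorphism
\[
\tau\colon\bK\to\bK[[s_1,s_2]],\qquad\tau(g)=\sum_l(D^{(l)}g)s^l.
\]
The series $\tau(x)$ parametrize a smooth formal surface $\hat X$ at~$x$. Since
all $a_j$ with $j$ fixed vanish on~$Z$, the branch at~$x$ of each curve
of~$Z$ lies in~$\hat X$.

Take a one-parameter family of curves in~$Z$, over the algebraic closure
of~$\bK$. It sweeps out an algebraic surface, whose equation vanishes on
infinitely many branches in~$\hat X$ and, hence, on~$\hat X$. Therefore, the
Zariski closure of~$\hat X$ is a geometrically integral surface~$S$ defined
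over~$\bK$. It contains all curves of~$Z$. Let
\[
\Phi(y)=\sum_\alpha c_\alpha y^\alpha,\qquad c_\alpha\in\bK,
\]
be its equation, of degree~$\delta$, with one coefficient equal to~$1$. There
is an integer~$\nu$ such that each polynomial of degree at most~$\delta$
vanishing on~$\hat X$ to order at least~$\nu$ is a constant multiple of~$\Phi$.

For almost all~$i$, the same holds over the field $k_i(X_i)$. Let $r=r_i$ be
the order of vanishing of~$\Phi$ on~$X$ at the generic point. It is finite, as
$\delta<d$, and $r\to\infty$.

\begin{lemma}\label{lem.power}
For almost all~$i$, one has $p>0$, and all $c_\alpha$ are $Q$-th powers in
$k(X)$, where $Q$ is the least power of~$p$ exceeding $r-\nu$. The point~$x$
is generic on~$S$ over $\bk(S)$.
\end{lemma}

\begin{proof}
The function $\sum c_\alpha(x)y^\alpha$ on $X\times X$ vanishes to order~$r$
along the diagonal. Apply $D^{(l)}$ with $1\le|l|\le r-\nu$ in the first
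variable. The result vanishes to order at least~$\nu$, so it is a multiple
of~$\Phi$. One of its coefficients is zero; hence, $D^{(l)}c_\alpha=0$ for
all~$\alpha$. If $p>0$, this means that $c_\alpha$ is a $Q$-th power. The
coefficients cannot all be constant, as $\Phi$ would then vanish on~$X$. This
rules out $p=0$.

It follows that $\tau$ is the identity on $\bk(S)$. Thus, a polynomial over
$\bk(S)$ vanishing at~$x$ vanishes on~$\hat X$, and hence on~$S$.
\end{proof}

In particular, $S$ is smooth at~$x$, its formal germ is~$\hat X$, and
$T_xS=T_xX$.

\subsection{The plane model}

\begin{proposition}\label{prop.plane}
There is a birational map $\rho\colon\PP^2\dashrightarrow S$, given by forms
of degree~$e$ and defined over $\acl(S)$, such that $C$ is the image of a line
through $\rho^{-1}(x)$, generic among such lines over~$\bK$. In particular,
$\dim Z=1$.
\end{proposition}

\begin{proof}
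We first claim that $Z$ contains two curves whose intersection is a single
reduced point. Suppose not. The contrary statement is a constructible
condition on the coefficients of~$\CE$. Hence, it holds for the fibres
of~$\CE$ over all points of~$X$ outside a divisor~$B$ cut out by a polynomial
of degree $O(d)$.

Let $\CD$ be the set of curves on which $\CE$ holds. By
Lemma~\ref{lem.extremal}(3), it has at least $c'd^7$ pairs with
$C_1\cdot C_2=1$. The common point of such a pair must lie on~$B$ or be one of
the $O(1)$ points missing from $U_{C_1}$ or~$U_{C_2}$. The $O(d^2)$ curves
contained in~$B$ belong to $O(d^6)$ pairs. Any other curve has only $O(d)$
such points, each lying on $O(d)$ curves by Lemma~\ref{lem.extremal}(1). This
leaves $O(d^6)$ pairs in all, a contradiction.

The property just established is open. We may therefore assume that the two
curves $C_1$, $C_2$ are generic members of geometric components of~$Z$. Pass
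to their strict transforms on a resolution $\tilde S\to S$ defined over
$\acl(S)$. Then $C_1\cdot C_2=1$. Each $C_j$ moves in a family of curves
through~$x$, so that $C_j^2\ge1$. By the Hodge index theorem, $C_1^2=1$.

Blow up~$x$. The generic members of the family of~$C_1$ become pairwise
disjoint curves of square zero, hence fibres of a fibration. The exceptional
curve is a section, so the base is rational. A conjugate of~$C_1$ over
$\acl(S)$, independent of~$x$, misses~$x$ and is another section. It is
therefore smooth and rational, and so is~$C_1$. A smooth rational curve of
square~$1$ is the pull-back of a line under a birational morphism
$\tilde S\to\PP^2$. This morphism can be defined over $\acl(S)$, and its
inverse gives~$\rho$. As $C_1$ is not algebraic over~$\bK$, it is a generic
line through~$\rho^{-1}(x)$. Finally, $C$ is conjugate to~$C_1$ over~$\bK$.
\end{proof}

Since $x$ is generic on~$S$, the map~$\rho$ is a local isomorphism at
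$\rho^{-1}(x)$, and $C$ is the image of a generic line over $\acl(S)$.

\subsection{The dimension count}
Raising to the power $Q=Q_i$ in each factor defines an automorphism~$\sigma$
of~$\Omega$. It preserves $\bk$ and~$\bk'$.

\begin{proposition}\label{prop.dim}
One has $Q=O(d^2)$, and $\sigma^{-1}(S)$ is algebraic over $\bk(x)$.
Furthermore,
\[
\td(S)=3,\quad\td(C)=4,\quad\td(C/S)=2,\quad\td(S/C)=1,\quad
\td(S/x)=\td(C/x)=2.
\]
\end{proposition}

\begin{proof}
The surfaces $S$ and $X$ are smooth at~$x$, so the restriction of~$f$ to~$S$
also vanishes to order exactly~$r$. By Proposition~\ref{prop.plane}, the curves
of each geometric component of~$Z$ lie on~$S$ and have varying tangent lines
at~$x$. Hence, $a_r\ne0$ on this component. Lemma~\ref{lem.Bezout} gives
$r\ge cd$, and therefore $Q\ge cd/2$.

Write $c_\alpha=g_\alpha^Q$. The polar divisor of~$c_\alpha$ has degree
$O(d^2)$. As some $c_\alpha$ is non-constant, $Q=O(d^2)$. The polar divisor
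of~$g_\alpha$ has degree $O(d)$. By Lemma~\ref{lem.Noether},
$g_\alpha=\sigma^{-1}(c_\alpha)$ is algebraic over $\bk(x)$. Consequently,
$\td(S)=\td(\sigma^{-1}(S))\le3$.

We know that $\td(C/S)=2$ and $\td(C)\ge4$. Lemma~\ref{lem.Gauss} gives
$\td(S/C)\ge1$, since $T_xX=T_xS$. The identity
\[
\td(S)+\td(C/S)=\td(C)+\td(S/C)
\]
turns these inequalities into equalities. The last two values follow from
$\td(x)=3$, $\td(x/S)=2$, and $\td(x/C)=1$.
\end{proof}

\section{The Hermitian covering}\label{S.pi}

The goal of this section is the following statement.

\begin{theorem}[see \S\ref{proof.cover}]\label{th.cover}
In an extremal sequence, assertions \textup{(1)--(3)} of
Theorem~\ref{th.stable} hold for almost all~$i$.
\end{theorem}

\subsection{Gluing the plane models}
We begin by showing that the curves are images of lines under a single map.

\begin{proposition}\label{prop.pi}
There is a generically \'etale rational map
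$\pi\colon\PP^3\dashrightarrow\PP^3$, given by coprime forms of degree~$e$
over~$\bk$, that takes a line~$L$, generic over~$\bk$, birationally onto~$C$.
\end{proposition}

\begin{proof}
We refer to the images of lines under~$\rho$ as lines of~$S$. Let $C'$ be a
line of~$S$, generic over $\bk(x,C,S)$, and let $y$ be the point where $C'$
meets~$C$ in the plane model. The pair $(C',S)$ is conjugate to $(C,S)$
over~$\bk$. Let $S'$ be a conjugate of~$S$ over $\acl(C')$, independent of
$(x,C,S)$ over~$C'$. Then $S'\ne S$ and $C'\subset S\cap S'$. Put
\[
E:=\acl(x,S'),\qquad E':=\acl(x,S',C').
\]
Proposition~\ref{prop.dim} has the following consequences.

(a) \emph{The curve $C$ is algebraic over $\bk(x,y)$.} Indeed, $y$ is generic
on~$S$ over $\bk(x,S)$, and $S$ is not algebraic over $\bk(x)$. Hence,
$\td(y/x)=3=\td(C,y/x)$.

(b) \emph{The surface $S$ is defined over~$E'$, and $\td(C'/E)=2$.} The
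point~$x$ is generic on~$S$ over $\bk(S,C')$, and $S$ is not algebraic over
$\bk(C')$. Hence, $x$ is independent of~$C'$, and so of $(C',S')$. This gives
$\td(C'/E)=2$ and $\td(x,C')=7=\td(x,C',S)$.

(c) \emph{The plane $T_xS$ is not defined over~$E$.} As a component of
$S\cap S'$, the curve $C'$ is algebraic over $E(S)$. Thus,
$\td(S/E)=2=\td(S/x)$, so that $S$ is independent of~$E$ over $\bk(x)$. Now
apply Lemma~\ref{lem.Gauss}.

(d) \emph{One has $\td(y/E)=2$.} Over~$E'$, the curve $C$ is a generic line
of~$S$ through~$x$, so $y$ is generic on~$C'$. Over~$E$, the curve $C'$ moves
on~$S'$.

Choose a vector $\xi$ over $\bk(x)$ representing~$x$, and let $V$ be the
quotient of the ambient four-dimensional vector space by~$\xi$. In the plane
model of~$S$, choose coordinates over~$E'$ in which $x=(1:0:0)$ and
$C'=\{u_0=0\}$. After rescaling,
\[
\rho(u_0,v)=u_0^e\,\xi+\sum_{j=1}^eu_0^{e-j}\rho_j(v),\qquad v=(u_1,u_2),
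\]
where $\rho_j$ is a vector-valued form of degree~$j$. The map
$\rho_1\bmod\xi$ identifies the $v$-plane with the subspace $\lambda\subset V$
corresponding to~$T_xS$.

The curve~$C$ has the parametrization
\[
\gamma(t)=\xi+\sum_{j=1}^e\rho_j(v)\,t^j,
\]
where $v\in\lambda$ is its tangent vector at~$x$, normalized by setting one
coordinate in~$V$ equal to~$1$. This is the only birational parametrization
of degree~$e$ with $\gamma(0)=\xi$, with this tangent vector, and with
$t=\infty$ mapping to~$y$. Thus, the tuple~$\gamma$ of its coefficients is
algebraic over $\bk(x,C,y)$, and it determines~$y$. By (a) and~(d), the
locus~$\Theta$ of~$\gamma$ over~$E$ is a surface.

Let $\varphi\colon\Theta\to\PP(V)$ be the map $\gamma\mapsto[v]$. The
locus~$R$ of~$\gamma$ over~$E'$ is the graph of $(\rho_1,\dots,\rho_e)$, so
$\varphi$ takes it birationally onto the line $\PP(\lambda)$. By~(c), $\varphi$
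is dominant. The curve $R$ determines~$C'$, so by~(b) it moves in a
two-parameter family over~$E$. Infinitely many members of this family pass
through the generic point of~$\Theta$. Hence, on a smooth projective model on
which $\varphi$ is a morphism, we have
\[
R^2\ge1,\qquad R\cdot\varphi^*\mathcal O(1)=1,\qquad
\bigl(\varphi^*\mathcal O(1)\bigr)^2=\deg\varphi.
\]
The Hodge index theorem gives $\deg\varphi=1$.

It follows that $\lambda$ determines~$R$, so that $\lambda$ is generic
over~$E$. It also follows that $\rho_j$ is the restriction to~$\lambda$ of a
rational function $b_j$ on~$V$, homogeneous of degree~$j$ and defined
over~$E$. Having no poles on the generic line $\PP(\lambda)$, this function is
a polynomial. Put
\[
\pi(u_0,v):=u_0^e\,\xi+\sum_{j=1}^eu_0^{e-j}b_j(v),\qquad v\in V.
\]
Since $b_1(v)=v\bmod\xi$, this map is \'etale at $(1:0)$. On the plane
$\{v\in\lambda\}$ it coincides with~$\rho$.

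A generic line in this plane is a generic line of~$\PP^3$ over~$E$. It is
mapped birationally onto a generic line of~$S$, which belongs to the locus~$W$
of~$C$ over~$\bk$. As $\pi$ is generically finite and $\dim W=4$, the
birational images of lines are dense in~$W$. The existence of a generically
\'etale map of degree~$e$ forms with this property is a constructible
condition. Hence, there is such a map over the algebraically closed
field~$\bk$. The generic member $C$ of~$W$ is the image of a line, which is
generic because $\td(C)=4$. The forms are coprime because $\deg C=e$.
\end{proof}

The line~$L$ is algebraic over $\bk(C)$, hence defined over~$\bk'$. Let
$u\in L$ be the preimage of~$x$. It is generic on~$L$ over~$\bk'$ and generic
in~$\PP^3$ over~$\bk$. In particular, $\pi$ is \'etale at~$u$.

\subsection{The Hermitian equation}

\begin{proposition}\label{prop.Herm}
For almost all~$i$, the form $f\circ\pi$ defines a Hermitian surface, and
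$\pi$ is a morphism. \textup(Here $f$ is taken to be homogeneous.\textup)
\end{proposition}

\begin{proof}
The locus of~$L$ over $\acl(S)$ is a two-parameter family of lines, all
contained in the surface $\pi^{-1}(S)$. Their union is therefore a
plane~$\Lambda\supset L$, with $\pi(\Lambda)=S$. Each of $\Lambda$, $S$ is
algebraic over the other. By Proposition~\ref{prop.dim}, the point
$w:=\sigma^{-1}(\Lambda)$ of the dual space is generic over~$\bk$ and
algebraic over $\bk(u)$. Thus, the locus~$\Gamma$ of $(u,w)$ over~$\bk$ is a
threefold dominating both factors.

The planes containing~$L$ form a line $L^\perp$ in the dual space. The
point~$w$ lies on the line $\sigma^{-1}(L^\perp)$, which is defined
over~$\bk'$. Hence, the locus of $(u,w)$ over~$\bk'$ is a curve in~$\Gamma$
that dominates~$L$ and projects into a line. By
Lemma~\ref{lem.collineation}, $w=Au^{(p^a)}$ for a non-degenerate matrix~$A$.
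Here $a=0$ unless the characteristic is the same for almost all~$i$. Put
$q:=Qp^a$. Then $q\to\infty$, $q=O(d^2)$, and $\Lambda=\sigma(A)u^{(q)}$. The
relation $u\in\Lambda$ becomes
\[
h(u):=u^{\mathsf T}\sigma(A)\,u^{(q)}=0.
\]

Thus, almost every curve is the image of a line lying both on the Hermitian
surface $Y=\{h=0\}$ and on $\{f\circ\pi=0\}$. If $h$ did not divide
$f\circ\pi$, there would be at most $ed(q+1)=O(d^3)$ such lines. Therefore,
$f\circ\pi=h\cdot h'$ for some form~$h'$.

At the generic point of~$L$ we have $T_xX=d\pi(T_uY)$. So the Gauss map
of~$X$ along~$C$ is given by forms of degree $q+O(1)$ on~$L$. Its degree is
$e(d-1)$, whence $\deg h'=ed-q-1=O(1)$.

Assume that $h'$ is not constant, and let $Y'$ be a component of $\{h'=0\}$.
Its image lies in~$X$ and has bounded degree, so it is a point or a curve of
bounded degree. The surface $Y'$ is defined over~$\bk$. Hence, the generic
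line~$L$ meets it at a point where $\pi$ is regular, and almost all curves
meet $\pi(Y')$. This contradicts Lemma~\ref{lem.extremal}(1) or~(2).

Thus, $f\circ\pi=h$ up to a constant. A base point of~$\pi$ would be a
singular point of~$Y$, so there are none.
\end{proof}

\subsection{Proof of Theorem~\ref{th.cover}}\label{proof.cover}
By Proposition~\ref{prop.Herm}, we have $ed=q+1$, and assertions (1) and~(2)
hold after a linear change of the coordinates~$u$. The morphism~$\pi$ is finite
and separable, of degree~$e^3$. The preimage of any curve of degree~$e$ on~$X$
has degree at most~$e^3<q$ and lies on~$Y$. By Lemma~\ref{lem.lines}, it is a
union of lines.

This applies to~$C=\pi(L)$, with $L$ generic over~$\bk$. Hence, each component
of the fibre square
\[
\{(u,u')\mid\pi(u)=\pi(u')\}
\]
satisfies the hypotheses of Lemma~\ref{lem.collineation} and has the form
$u'=Au^{(p^a)}$. Comparing the degrees in $\pi(u')=\pi(u)$, we get $a=0$. As
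$\pi$ is separable, there are $e^3$ components. The corresponding projective
transformations form the group~$G$ of deck translations of~$\pi$. The induced
map $\PP^3/G\to\PP^3$ is finite and birational, hence an isomorphism. \qed

\section{Proofs of the main results}\label{S.proofs}

It remains to identify the possible groups and to count the orbits of lines.

\subsection{Proof of Theorem~\ref{th.stable}}\label{proof.stable}
If no constants $\epsilon$, $d_1$ ensured assertions (1)--(3), there would be a
sequence of counterexamples with $d\to\infty$ and
$|\Fn_e(X)|\ge(e-o(1))d^4$. By Addendum~\ref{ad.explicit} it would be
extremal, contradicting Theorem~\ref{th.cover}.

Since $ed=q+1$, the integer $e$ is prime to~$p$. The linear transformations
that preserve each of the four forms~$\pi_j$ constitute a group
$\tilde G\subset\GL(4,k)$ of order~$e^4$, an extension of~$G$ by the scalars
$\boldsymbol\mu_e$. The ring of invariants of~$\tilde G$ is finite and
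birational over $k[\pi_0,\dots,\pi_3]$, so the two rings coincide. Thus,
$\tilde G$ is a reflection group of order prime to~$p$, all of whose degrees
are equal to~$e$.

Such a group lifts to a complex reflection group with the same degrees, see
\cite{CE}. By the classification of Shephard and Todd \cite{ST}, an
irreducible group with all degrees equal to~$e$ is one of the following:
\begin{itemize}
\item the cyclic group $\boldsymbol\mu_e$, of rank~$1$;
\item the group $G(e,2,2)$, of rank~$2$, with $e\ge4$ even;
\item the group $G_7$, $G_{11}$, or $G_{19}$, of rank~$2$, with $e=12$, $24$,
or~$60$, respectively.
\end{itemize}

Assume that all irreducible factors of~$\tilde G$ have rank~$1$; this is
automatic if $e=2$ or $e$ is odd. In suitable coordinates,
$\tilde G=\boldsymbol\mu_e^4$ and $\pi=(u_0^e:\dots:u_3^e)$. The Hermitian
form $f\circ\pi$ is $\tilde G$-invariant, so it has no monomials $u_iu_j^q$
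with $i\ne j$. Hence, $f$ is diagonal and $X$ is the Fermat surface. \qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
For $d$ large, a surface with at least $d^3(ed-3)$ curves satisfies the
hypotheses of Theorem~\ref{th.stable}. It is therefore enough to count the
curves on the quotients $X=Y/G$ described there, including the Fermat surface
with $ed-1$ a power of~$p$. Put $n:=q+1=ed$.

By Lemma~\ref{lem.lines}, all curves of degree~$e$ on~$X$ are images of lines
on~$Y$. If a line is not fixed pointwise by a non-trivial element of~$G$, then
its image has degree $e/m$, where $m$ is the order of its stabilizer. Such
lines contribute one curve of degree~$e$ for each free orbit.

\subsubsection*{Case 1: $\tilde G=\boldsymbol\mu_e^4$}
Here $Y=Y_q$. Its coordinate plane sections are smooth, so no line lies in a
coordinate plane, and none is fixed pointwise. The four coordinates restrict
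to non-zero linear forms on each line.

If these forms have at least three distinct zeros, an element of the
stabilizer fixes three points of the line. It then fixes the whole line and is
trivial. Otherwise there are two zeros, and the equation $\sum u_i^n=0$ forces
each of them to be shared by two coordinates. These are the $3n^2$ lines
\[
u_i=\zeta u_j,\quad u_l=\zeta'u_m,\qquad
\zeta^n=\zeta'^n=-1,\quad\{i,j,l,m\}=\{0,1,2,3\},
\]
and they are mapped onto lines. Consequently,
\[
|\Fn_e(X)|=\frac{n^2(n^2-3n+3)-3n^2}{e^3}=d^3(ed-3).
\]

\subsubsection*{Case 2: $\tilde G$ has a factor of rank~$2$}
Then $e$ is even, $p$ is odd, and $\tilde G=G'\times G''$ acts on a sum of two
planes. The irreducible factor~$G'$ contains at least four reflections of
order~$2$, and $G''$ contains at least two. Their products give at least four
distinct involutions in~$G$, each fixing a pair of skew lines $A$, $A'$.

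Such an involution preserves the sesquilinear form $\sum a_{ij}u_iv_j^q$
defining~$Y$. Its two eigenspaces are therefore orthogonal and non-degenerate.
It follows that each of $A$, $A'$ meets~$Y$ in $n$ points, and that the $n^2$
lines joining these points lie on~$Y$ and are invariant.

Two of these sets of $n^2$ lines have at most $2n$ members in common. Indeed,
a common member meets $A$, $A'$, and a third fixed line~$B$. If $B$ is skew to
both, it is determined by its point on~$A$. If $B$ meets, say, $A$, it passes
through $A\cap B$ or lies in the plane spanned by $A$ and~$B$, and each option
gives at most $n$ lines.

Thus, at least $4n^2-O(n)$ lines have non-trivial stabilizer. The lines fixed
pointwise lie in $O(1)$ planes, so there are $O(n)$ of them. We conclude that
\[
|\Fn_e(X)|\le\frac{n^2(n^2-3n+3)-4n^2}{e^3}+O(n)<d^3(ed-3)
\]
for all large~$d$. \qed

\subsection{Concluding remarks}
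The count in Case~1 explains why the formula of Theorem~\ref{th.main}, taken at
$e=1$, is smaller by $3d^2$ than the bound of \cite{PRS}: these are the lines
of~$Y_q$ whose images have degree~$1$ rather than~$e$.

Our argument says nothing about small degrees, such as the quartics of
\cite{Deg}. For conics, the bound of Addendum~\ref{ad.explicit} exceeds
$d^3(2d-3)$ by only $O(d^2)$, and it would be interesting to know the least
admissible value of~$d_0(2)$. The maximal number of conics on a smooth
\emph{complex} surface of degree $d\ge5$ also remains open.

\begin{thebibliography}{99}

\bibitem{BR} T.~Bauer and S.~Rams, \emph{Counting lines on projective
surfaces}, arXiv:1902.05133.

\bibitem{CE} A.~Clark and J.~Ewing, \emph{The realization of polynomial
algebras as cohomology rings}, Pacific J. Math. \textbf{50} (1974), 425--434.

\bibitem{Deg} A.~Degtyarev, \emph{Conics on smooth quartic surfaces},
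arXiv:2407.00493.

\bibitem{DR} A.~Degtyarev and S.~Rams, \emph{Periodic sharpness of Miyaoka's
bound for smooth rational curves}, arXiv:2512.06145.

\bibitem{DGS} P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, \emph{Spherical
codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{GZ} L.~Guth and J.~Zahl, \emph{Algebraic curves, rich points, and
doubly-ruled surfaces}, arXiv:1503.02173.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Generalized divisors on Gorenstein
curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986),
375--386.

\bibitem{Igusa} J.~Igusa, \emph{Betti and Picard numbers of abstract algebraic
surfaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{46} (1960), 724--726.

\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et
applications}, Progress in Mathematics, vol.~42, Birkh\"auser, 1983.

\bibitem{Lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J.
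Math. \textbf{78} (1956), 555--563.

\bibitem{Miyaoka} Y.~Miyaoka, \emph{Counting lines and conics on a surface},
Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 919--923.

\bibitem{PRS} J.~Page, T.~Ryan, and K.~E. Smith, \emph{Smooth surfaces with
maximal lines}, arXiv:2406.15868.

\bibitem{RS} S.~Rams and M.~Sch\"utt, \emph{Miyaoka's bound for conics on K3
surfaces and beyond}, arXiv:2504.00778.

\bibitem{Segre} B.~Segre, \emph{The maximum number of lines lying on a quartic
surface}, Quart. J. Math. Oxford Ser. \textbf{14} (1943), 86--96.

\bibitem{ST} G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection
groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{SV} K.-O. St\"ohr and J.~F. Voloch, \emph{Weierstrass points and
curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986),
1--19.

\end{thebibliography}

\end{document}
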